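\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Serra--Z\'emor structure theorem\\
for small sumsets in nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Serra and Z\'emor described the subsets $S$ of an arbitrary finite group $G$
for which $|TS|\le\min(|G|-2,\,|T|+|S|-1)$ for some $T$ with $|T|\ge2$.
We prove their theorem in full, from first principles, in under two pages.
We build the complement of $S$ by gluing together $r$ translates of a minimal
extremal set of size $k$. For $k\ge3$, one count then gives
$(r-2)(k-2)\le0$. The case $k=2$ produces the progressions, and the case
$r=2$ produces the exceptional nonabelian sets.
\end{abstract}

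\section{Introduction}

A \emph{geometric progression} in a group is a set
$\{1,a,\dots,a^{m-1}\}g$ with $m$ elements. Translating on the left gives the
same notion, since $ga^i=(gag^{-1})^ig$. In particular, the inverse of a
geometric progression is a geometric progression. We give a new proof of the
following result.

\begin{theorem}[Serra and Z\'emor {\cite[Theorem 1]{SZ}}]\label{thm:main}
Let $S$ be a subset of a finite group $G$. Suppose that some $T\subseteq G$
satisfies
\[
|T|\ge2\qquad\text{and}\qquad |TS|\le\min(|G|-2,\ |T|+|S|-1).
\]
Then one of the following holds, for some $\varepsilon\in\{1,-1\}$.
\begin{enumerate}
\item[(i)] $S$ is a geometric progression.
\item[(ii)] There is a subgroup $K$, with $\{1\}\ne K\ne G$, such that
$|KS^\varepsilon|\le|K|+|S|-1$.
\item[(iii)] There are a subgroup $H$ and an element $a$ such that
$|HaH|=|H|^2$ and the set $A=H\cup Ha$ satisfies
\[
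|AS^\varepsilon|=|A|+|S|-1=|G|-|A|.
\]
\end{enumerate}
\end{theorem}

In case (iii) we have $|H|^2\le|G|$ and $|S|\ge|G|+1-4|H|$. So (i) or (ii)
holds whenever $|S|\le|G|-4|G|^{1/2}$. Examples in \cite[\S6.2]{SZ} show that
(iii) cannot be omitted in general.

\paragraph{Previous work.}
For abelian groups the result goes back to Vosper \cite{V} and Kemperman
\cite{K60}. For general groups, Hamidoune \cite{H99,H10} showed by his
isoperimetric method that, for $S$ or for $S^{-1}$, one can choose $T$ to be a
union of at most two right cosets of a subgroup. See also Hamidoune, Llad\'o
and L\'opez \cite{HLL}. Serra and Z\'emor discovered that, outside (i) and
(ii), two cosets occur only in the extreme situation (iii).

The proof in \cite{SZ} studies certain minimal extremal sets, called
$2$-atoms. It quotes Hamidoune's intersection theorems and his theorem that
$1$-atoms are subgroups, and then proceeds in three stages.
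\begin{enumerate}
\item It bounds the size of an aperiodic $2$-atom, by analysing the $2$-atoms
of that $2$-atom \cite[\S3]{SZ}.
\item It reproves Hamidoune's two-coset theorem, by comparing the $2$-atoms of
$S$ with those of $S^{-1}$ \cite[\S4]{SZ}.
\item It studies the arc-connectivity of an arc-transitive digraph on the
cosets of $H$ \cite[\S5]{SZ}. This uses a further quoted theorem, and separate
arguments for $|H|\ge6$, for $3\le|H|\le5$ and for $|H|=2$. The last of these
includes an inspection of subgraphs on four, five and six vertices.
\end{enumerate}
DeVos \cite{D} later classified all pairs of finite sets with $|XY|<|X|+|Y|$
in an arbitrary group. That is a much more general result, with a
correspondingly long proof. We know of no earlier short proof of
Theorem~\ref{thm:main}.

\paragraph{What is new.}
We replace all three stages by one greedy construction and one count (Steps 3
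and 4 below). The two-coset shape of $A$ and the equality
$|AS^\varepsilon|=|G|-|A|$ come out together, as the equality case of that
count. The proof quotes nothing beyond basic facts about cosets. It uses no
auxiliary graph, and small subgroups need no separate treatment. It also gives
a necessary and sufficient form of the theorem (Corollary~\ref{cor:iff}).

Steps 1 and 2 use known ideas, which we prove in the form we need. The set $A$
is a $2$-atom in Hamidoune's sense, and Lemma~\ref{lem:glue} is a version of
his intersection property \cite[\S\S4--5]{H10}. The exchange of unions and
intersections in its proof goes back at least to Kemperman \cite{K56}. We
treat $T$ and $G\setminus TS$ symmetrically, in the spirit of Hamidoune's
duality and of the trios of DeVos \cite{D}.

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $S\ne\emptyset$. Put $B=G\setminus S$.

\subsection*{Step 1. Tight pairs}

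Call a pair $(X,Y)$ of nonempty subsets of $G$ \emph{admissible} if
\[
X^{-1}Y\subseteq B,\qquad\text{or equivalently}\qquad XS\cap Y=\emptyset .
\]
Its \emph{sides} are $X$ and $Y$, and its \emph{weight} is $|X|+|Y|$. Each
side has at most $|B|$ elements. Let $\mu$ be the largest weight of an
admissible pair, and call an admissible pair \emph{tight} if its weight is
$\mu$. If $(X,Y)$ is tight, then so is $(gX,gY)$ for every $g\in G$.

By hypothesis, the admissible pair $(T,G\setminus TS)$ has weight at least
$|B|+1$. Hence $\mu\ge|B|+1$. A tight pair $(X,Y)$ has $Y=G\setminus XS$ by
maximality, and so
\begin{equation}\label{eq:tight}
|XS|=|G|-|Y|=|X|+|G|-\mu\le|X|+|S|-1 .
\end{equation}

Some tight pair has both sides of size at least $2$. Indeed, if $\mu=|B|+1$
then $(T,G\setminus TS)$ is such a pair, and if $\mu>|B|+1$ then every tight
pair is. Let
\[
k=\text{the least integer $\ge2$ that is the size of a side of a tight pair.}
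\]
Then $\mu\ge2k$. Replacing $S$ by $S^{-1}$ swaps the two sides of all
admissible pairs, and does not affect the conclusion of the theorem. So, after
this replacement if necessary and a translation, we have a tight pair $(A,C)$
with
\[
1\in A,\qquad |A|=k\le|C|.
\]
Call the left translates $gA$ of $A$ \emph{blocks}.

\subsection*{Step 2. Attaching a block}

\begin{lemma}\label{lem:glue}
Let $(X,Y)$ be a tight pair with $|Y|\ge2$. Let $L$ be a block that meets $X$
but is not contained in $X$. Then $|X\cap L|=1$, and $X\cup L$ is the first
side of a tight pair. In particular, two distinct blocks share at most one
point.
\end{lemma}

\begin{proof}
Write $L=gA$ and put $D=gC$, so that $(L,D)$ is tight. Consider the pairs
\[
(X\cap L,\ Y\cup D)\qquad\text{and}\qquad(X\cup L,\ Y\cap D).
\]
Their weights add up to $2\mu$, and each is admissible provided that its sides
are nonempty. Thus the first is admissible, and so the second has weight at
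least $\mu$. The choice of $k$ gives $|Y|\ge k$, whence
\[
|X\cup L|<|X|+k\le\mu .
\]
Therefore $Y\cap D\ne\emptyset$. So both pairs are admissible, and hence both
are tight. Since $|X\cap L|<k$, the choice of $k$ gives $|X\cap L|=1$. For the
last assertion, take $(X,Y)$ to be a translate of $(A,C)$.
\end{proof}

\subsection*{Step 3. Building $B$ from blocks}

Let $K$ be the subgroup generated by $A$. It is nontrivial. If $K$ is the
first side of a tight pair, then $KS\ne G$, so $K\ne G$, and (ii) holds by
\eqref{eq:tight}. From now on, assume that
\begin{equation}\label{eq:notK}
\text{$K$ is not the first side of a tight pair.}
\end{equation}

We construct tight pairs $(X_j,Y_j)$ with $X_j\subseteq K$, starting from
$X_1=L_1=A$ and $Y_1=C$. Suppose that $|Y_j|\ge2$. By \eqref{eq:notK} we have
$X_j\ne K$. Since $A$ generates the finite group $K$, it follows that
$X_jA\not\subseteq X_j$. Choose $x\in X_j$ such that the block $L_{j+1}=xA$ is
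not contained in $X_j$. This block contains $x$ and lies in $K$. By
Lemma~\ref{lem:glue} there is a tight pair $(X_{j+1},Y_{j+1})$ with
\[
X_{j+1}=X_j\cup L_{j+1},\qquad |X_{j+1}|=|X_j|+k-1 .
\]

Each step lowers the size of the second side by exactly $k-1$, and leaves that
side nonempty. So the process ends, at some $r\ge2$, with a single point
$Y_r=\{y\}$. Then $X_r^{-1}y\subseteq B$ and $|X_r|=\mu-1\ge|B|$. We conclude
that
\begin{equation}\label{eq:end}
B=X_r^{-1}y,\qquad X_r=L_1\cup\dots\cup L_r,\qquad |C|=(r-1)(k-1)+1 .
\end{equation}

\emph{Suppose that $k=2$}, say $A=\{1,a\}$. By induction,
$X_j=\{1,a,\dots,a^j\}$. Hence $B=\{1,a^{-1},\dots,a^{-r}\}y$. If $K=G$, then
$S=\{a,a^2,\dots,a^{|S|}\}y$, and (i) holds. If $K\ne G$, then (ii) holds,
because $|B|=|X_r|\le|K|-1$ by \eqref{eq:notK}, and so
\[
|KS|\le|G|=|B|+|S|\le|K|+|S|-1 .
\]

\subsection*{Step 4. Counting blocks}

\emph{Suppose that $k\ge3$.} We claim that $L_1,\dots,L_r$ are the only blocks
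contained in $X_r$. Let $L\subseteq X_r$ be a block, and take the least $j$
with $L\subseteq X_j$. If $j=1$, then $L=L_1$. If $j>1$, then $|Y_{j-1}|\ge2$,
so Lemma~\ref{lem:glue} gives $|L\cap X_{j-1}|\le1$. Hence $L$ shares at least
$k-1\ge2$ points with $L_j$, and so $L=L_j$. This proves the claim.

Let $H$ be the subgroup $\{g\in G: gA=A\}$. The set $A$ contains $1$ and is a
union of right cosets of $H$. It is not a subgroup, since $A\ne K$ by
\eqref{eq:notK}. Therefore $|H|\le k/2$.

For every $c\in C$ we have $A^{-1}c\subseteq B=X_r^{-1}y$, that is,
\[
yc^{-1}A\subseteq X_r .
\]
So $c\mapsto yc^{-1}A$ maps $C$ into $\{L_1,\dots,L_r\}$. Each block equals
$gA$ for exactly $|H|$ elements $g$, so this map takes each value at most
$|H|$ times. With \eqref{eq:end}, this gives
\begin{equation}\label{eq:count}
(r-1)(k-1)+1=|C|\le r|H|\le\frac{rk}{2}.
\end{equation}
The inequality between the outer terms rearranges to
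\[
(r-2)(k-2)\le0 .
\]
Hence $r=2$, and \eqref{eq:count} becomes $k=|C|=2|H|$.

Thus $A=H\cup Ha$ for some $a\notin H$. The blocks $A$ and $a^{-1}A$ are
distinct, so they share only the point $1$. They contain $H$ and $a^{-1}Ha$
respectively. Hence $H\cap a^{-1}Ha=\{1\}$, and
$|HaH|=|(a^{-1}Ha)H|=|H|^2$. Finally, $|G|-|S|=|X_2|=2|A|-1$, so
\eqref{eq:tight} gives
\[
|AS|=|G|-|C|=|G|-|A|=|A|+|S|-1 .
\]
This is (iii), and the proof is complete.\qed

\section{A necessary and sufficient form}

Alternative (ii) allows $KS^\varepsilon=G$, so it does not imply the
hypothesis of Theorem~\ref{thm:main}. The proof above gives an exact
characterisation with almost no extra work. It refines the one in
\cite[\S5]{HLL}, where complements of progressions already appear, by making
the two-coset case explicit. The sets in (c) have the same form as the
examples of \cite[\S6.2]{SZ}.

\begin{corollary}\label{cor:iff}
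Let $S$ be a nonempty subset of a finite group $G$. A set $T$ as in
Theorem~\ref{thm:main} exists if and only if one of the following holds, for
some $\varepsilon\in\{1,-1\}$.
\begin{enumerate}
\item[(a)] $G\setminus S$ is a geometric progression with at least three
elements.
\item[(b)] Some nontrivial subgroup $K$ satisfies $KS^\varepsilon\ne G$ and
$|KS^\varepsilon|\le|K|+|S|-1$.
\item[(c)] There are a nontrivial subgroup $H$ and elements $a,z$ such that
$A=H\cup Ha$ satisfies $A\cap a^{-1}A=\{1\}$ and
$G\setminus S^\varepsilon=A^{-1}Az$.
\end{enumerate}
\end{corollary}

\begin{proof}
Note that if $A=H\cup Ha$, then $A^{-1}A=A\cup a^{-1}A$.

Suppose that $T$ exists, and follow the proof of Theorem~\ref{thm:main}. If
\eqref{eq:notK} fails, we get (b). If it holds and $k=2$, we get (a), since
$|B|=r+1\ge3$. If it holds and $k\ge3$, apply Lemma~\ref{lem:glue} to $(A,C)$
and the block $a^{-1}A$. This shows that the symmetric set $A^{-1}A$ is the
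first side of a tight pair, so $A^{-1}Az\subseteq B$ for some $z$. Both sets
have $2k-1$ elements, and (c) follows.

Conversely, it suffices to find an admissible pair of weight at least $|B|+1$
with both sides of size at least $2$, since its first side serves as $T$. The
existence of such a pair is unaffected by inverting $S$, so we may take
$\varepsilon=1$. In case (a), write $B=\{1,a,\dots,a^r\}g$ with
$r=|B|-1\ge2$, and take the pair $(\{1,a^{-1}\},\{1,a,\dots,a^{r-1}\}g)$. In
case (b), take $(K,G\setminus KS)$, whose second side is a nonempty union of
right cosets of $K$. In case (c) we have $|B|=2|A|-1$, and we take $(A,Az)$.
\end{proof}

\end{document}
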